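\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Rev}{RevLex}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\inm}{in}

\begin{document}

\title{Minimal Growth of Algebras Generated by Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every $u$ and all sufficiently large $h$, the least possible dimension of the $h$th power of a $u$-dimensional space of quadratic forms. It is attained by a lexicographic or a reverse lexicographic segment, as conjectured by Nicklasson, and by no other strongly stable set. We also decide which of the two segments is optimal, and show that the answer changes at most three times for a given number of variables. The proof treats Hilbert functions as cardinalities of iterated sumsets and reduces the question to an extremal problem on partitions into distinct parts.
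\end{abstract}

\section{Introduction}

Let $V$ be a space of forms of the same degree in a polynomial ring over a field $K$, and let $V^h$ be the span of the products of $h$ elements of $V$. The function $h\mapsto \dim V^h$ is the Hilbert function of the subalgebra $K[V]$. How small can it be when $\dim V$ is given? For the \emph{ideal} generated by $V$, the corresponding question is answered by Macaulay's theorem~\cite{M}: lexicographic segments are always optimal. Boij and Conca~\cite{BC} asked for an analogue for subalgebras. They showed that the minimum is attained by some strongly stable set of monomials, and asked which one.

Nicklasson~\cite{N} studied the first nontrivial case, that of quadrics. Denote by $f(u,h)$ the minimum of $\dim V^h$ over all $u$-dimensional spaces $V$ of quadrics, in any number of variables. She found that for $u=71$, no single strongly stable set is optimal for all $h$. Accordingly, we call $V$, or a basis of $V$, \emph{minimal} if $\dim V^h=f(u,h)$ for all large $h$. Throughout the paper we write
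\begin{equation}\label{u}
u=\binom{n+1}{2}-s,\qquad 0\le s\le N=n-1,
\end{equation}
so that $n$ is the least number of variables admitting $u$ independent quadrics. Let $\Lex(u)$ and $\Rev(u)$ consist of the $u$ greatest quadratic monomials in $x_1>\dots>x_n$ for the lexicographic and the reverse lexicographic order, respectively.

\begin{conjecture}[Nicklasson, \cite{N}]\label{conj}
For every $u\ge1$, at least one of $\Lex(u)$ and $\Rev(u)$ is minimal.
\end{conjecture}

To our knowledge, the best result so far is the following. Its first case is a computer verification, from which the other two are obtained by induction.

\begin{theorem}[Nicklasson, \cite{N}]\label{thm N}
Conjecture~\ref{conj} holds if $n\le80$, if $s\le 25$, or if $s\ge n-50$.
\end{theorem}

In this paper we prove Conjecture~\ref{conj} for all $u$, independently of Theorem~\ref{thm N}, and we show that no other strongly stable set is minimal (Theorem~\ref{thm main}). To make the outcome explicit, put $T_t=\binom{t+1}{2}$, write $s\ge1$ uniquely as
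\begin{equation}\label{s}
s=T_t+\rho,\qquad 0\le\rho\le t,
\end{equation}
and set
\begin{equation}\label{Lambda}
B_t=\sum_{j=0}^{t-1}\binom Nj,\qquad \Lambda(s)=B_t+\binom{N-t+\rho-1}{\rho-1},
\end{equation}
the last term being $0$ if $\rho=0$. Then
\begin{equation}\label{asymptotic}
f(u,h)\ \sim\ \Big(2^N-\max\{\Lambda(s),\,2^{s-1}\}\Big)\frac{h^N}{N!}\qquad (h\to\infty).
\end{equation}
Moreover, $\Lex(u)$ is minimal if and only if $\Lambda(s)\ge2^{s-1}$. For fixed $n$ and increasing $s$, the truth value of this inequality changes at most three times, a pattern that was checked in~\cite{N} for $n\le1000$. All changes occur at $s\sim2(\log_2n)^2$.

\begin{example}\label{ex intro}
Let $n=121$, so that $u=7381-s$ with $0\le s\le120$. Theorem~\ref{thm N} leaves open the range $26\le s\le70$. We find that $\Lex(u)$ is minimal for $s\le32$ and for $s=36$, and that $\Rev(u)$ is minimal for all other $s$. The calculation is given in Example~\ref{ex contd}.
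\end{example}

Section~\ref{sec background} recalls the reduction to strongly stable sets and encodes these by partitions. Section~\ref{sec count} expresses their Hilbert functions in terms of this encoding. Conjecture~\ref{conj} is proved in Section~\ref{sec main}, and the two segments are compared in Section~\ref{sec which}. We end in Section~\ref{sec conclusion} with the case of a fixed $h$, which remains open.

\section{Background}\label{sec background}

For a set $W$ of monomials, $W^h$ denotes its $h$-fold product set, so that $K[W]$ has Hilbert function $h\mapsto|W^h|$. We write $[k]=\{1,\dots,k\}$.

\subsection{Strongly stable sets}

\begin{definition}
A set $W$ of monomials of the same degree is \emph{strongly stable} if $wx_i/x_j\in W$ whenever $w\in W$, $x_j$ divides $w$ and $i<j$.
\end{definition}

\begin{proposition}[Boij and Conca, \cite{BC}]\label{prop BC}
The number $f(u,h)$ is the minimum of $|W^h|$ over all strongly stable sets $W$ of $u$ quadratic monomials.
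\end{proposition}

\begin{proof}
For any monomial order we have $\inm(V)^h\subseteq\inm(V^h)$, whence $\dim\inm(V)^h\le\dim V^h$. So the minimum is attained by a monomial space and does not depend on $K$. In characteristic zero, the initial space in generic coordinates is strongly stable~\cite[Section 15.9]{E}.
\end{proof}

If a strongly stable set $W$ of $u$ quadratic monomials involves $x_k$, it contains the algebraically independent monomials $x_1^2,x_1x_2,\dots,x_1x_k$. Hence $k\le u$, and there are only finitely many such sets. Their Hilbert functions are eventually polynomial, so at least one of them is minimal. We also get $|W^h|\ge\binom{h+k-1}{k-1}$, whereas sets in $n$ variables satisfy $|W^h|=O(h^{n-1})$. Thus, as observed in~\cite{N}, \emph{a minimal strongly stable set involves only $x_1,\dots,x_n$}.

\subsection{Strict partitions}

Reverse the variables by setting $y_a=x_{n+1-a}$, and represent $y_ay_b$ by the \emph{box} $(a,b)$, where $1\le a\le b\le n$. The \emph{width} of this box is $b-a$. Given a set $W$ of boxes, we call the other boxes \emph{missing}. Then $W$ is strongly stable if and only if the missing boxes form a down-set for the componentwise order. Equivalently, there is a strict partition $\mu=(\mu_1>\dots>\mu_\ell>0)$ such that
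\begin{equation}\label{missing}
(a,b)\text{ is missing}\iff b-a<\mu_a .
\end{equation}
Here and below, partitions are extended by zeros. We write $W=W_\mu$. Since $s\le N$, this gives a bijection between the strongly stable sets of size $u$ in $n$ variables and \emph{all} strict partitions of $s$.

\begin{example}\label{ex segments}
The boxes missing from $\Rev(u)$ are $(1,1),\dots,(1,s)$, so its partition is $(s)$. Those missing from $\Lex(u)$ are the $(a,b)$ with $b\le t$, together with $(1,t+1),\dots,(\rho,t+1)$. Its partition $\mu^{\mathrm{lex}}$ is obtained from $(t,t-1,\dots,1)$ by adding $1$ to each of the first $\rho$ parts.
\end{example}

By~\eqref{s}, a strict partition of $s$ has at most $t$ parts. The two segments therefore have the least and the greatest possible number of parts.

\subsection{The problem in additive terms}

Let $e_1,e_2,\dots$ be the basis of a free abelian monoid. Passing to exponent vectors turns a set $W$ of quadratic monomials into a set $A\subseteq\{e_i+e_j\mid i\le j\}$, and $W^h$ into the iterated sumset $hA=A+\dots+A$. By Proposition~\ref{prop BC}, $f(u,h)$ is the least value of $|hA|$ over such sets with $|A|=u$. Viewing $A$ as a graph with loops, $|hA|$ counts the degree vectors of the multisets of $h$ edges of $A$.

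\section{Counting Products}\label{sec count}

It follows from work of Conca~\cite{C} and of Corso, Nagel, Petrovi\'c and Yuen~\cite{CNPY} that the multiplicity of $K[W_\mu]$ is a number of lattice paths; see~\cite[Section 2]{N}. We need a version for the whole Hilbert function. It comes from the standard device of counting paths by their turns, and we include a direct proof.

\begin{notation}
We identify a subset $\lambda\subseteq[N]$ with the strict partition $\lambda_1>\lambda_2>\cdots$ listing its elements, and write $\lambda\ge\mu$ if $\lambda_a\ge\mu_a$ for all $a$. We set
\begin{align*}
R(\mu)&=\big|\{\lambda\subseteq[N]\mid\lambda\not\ge\mu\}\big|,\\
p(\lambda)&=\big|\{w\in\lambda\cup\{0\}\mid w<N,\ w+1\notin\lambda\}\big|.
\end{align*}
If $\lambda\not\ge\mu$, its \emph{first failure} is the least $a$ such that $\lambda_a<\mu_a$.
\end{notation}

\begin{proposition}\label{prop count}
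For every strict partition $\mu$ of $s$ and all $h\ge1$, we have
\begin{equation}\label{formula}
|W_\mu^h|=\sum_{\lambda\subseteq[N],\ \lambda\ge\mu}\binom{N+h-p(\lambda)}{N}.
\end{equation}
In particular, the multiplicity $\mult(W_\mu)=\lim_{h\to\infty} N!\,|W_\mu^h|/h^N$ equals $2^N-R(\mu)$.
\end{proposition}

\begin{proof}
To a monomial $y_{k_1}\cdots y_{k_{2h}}$ with $k_1\le\dots\le k_{2h}$, associate the $h$ boxes $(k_j,k_{2h+1-j})$, $1\le j\le h$. This is a bijection onto the \emph{chains}, by which we mean the multisets of $h$ boxes that are nested when viewed as intervals.

The monomial lies in $W_\mu^h$ if and only if its chain has no missing box. Sufficiency is clear. Conversely, suppose that $(k_j,k_{2h+1-j})$ is missing. In any pairing of the $2h$ factors, one of the first $j$ is paired with a factor outside the last $j-1$. The resulting box is componentwise at most $(k_j,k_{2h+1-j})$, so it is missing as well.

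A \emph{path} is a sequence of boxes of widths $N,N-1,\dots,0$, starting at $(1,n)$, in which each step raises $a$ by $1$ or lowers $b$ by $1$. Encode it by the set $\lambda\subseteq[N]$ of widths from which a raising step is taken. If $\lambda$ has $k$ parts, the first coordinate takes the values $a=1,\dots,k+1$, and the least width occurring with a given $a$ is $\lambda_a$. By~\eqref{missing}, the path has no missing box if and only if $\lambda\ge\mu$.

Assign a path to each chain as follows. Starting from $(1,n)$, visit the members of the chain by decreasing width, each time making all the required raising steps before the lowering ones. After the last member, make only raising steps. Every box of this path is componentwise at least $(1,n)$ or at least some member of the chain. As $\mu_1\le N$, the box $(1,n)$ is not missing. Hence the chain has a missing box if and only if its path has one.

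Finally, call a box of a path a \emph{turn} if it is reached by a lowering step and is not followed by another one. The path $\lambda$ has $p(\lambda)$ turns. The chains assigned to $\lambda$ are exactly the multisets of $h$ of its $N+1$ boxes containing every turn. There are $\binom{N+h-p(\lambda)}N$ of them, and~\eqref{formula} follows.
\end{proof}

We are thus led to maximize $R(\mu)$. Its values on the two segments were found in~\cite{N}.

\begin{lemma}[Nicklasson, \cite{N}]\label{lem values}
For $s\ge1$ we have $R((s))=2^{s-1}$ and $R(\mu^{\mathrm{lex}})=\Lambda(s)$.
\end{lemma}

\begin{proof}
The $\lambda\not\ge(s)$ are the subsets of $[s-1]$. As for $\mu^{\mathrm{lex}}$, all $B_t$ sets with fewer than $t$ elements fail. If $\lambda$ has at least $t$ parts, then $\lambda_a\ge t+1-a$ for all $a$, so a first failure $a$ must satisfy $a\le\rho$. It occurs exactly when $\lambda$ is the union of $[t+1-a]$ and of $a-1$ elements of $\{t+3-a,\dots,N\}$. Hence
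\begin{equation}\label{lex sum}
R(\mu^{\mathrm{lex}})=B_t+\sum_{q=0}^{\rho-1}g(q),\qquad\text{where } g(q)=\binom{N-t-1+q}{q}.
\end{equation}
Summing these binomial coefficients gives~\eqref{Lambda}.
\end{proof}

\section{Main Result}\label{sec main}

We shall prove that $R(\mu)<\max\{\Lambda(s),2^{s-1}\}$ for every other strict partition $\mu$ of $s$. Partitions with $t$ parts are compared with $\mu^{\mathrm{lex}}$ term by term. Partitions with fewer parts are compared with both segments at once, by a convexity argument.

\subsection{Partitions with $t$ parts}

\begin{proposition}\label{prop long}
Let $\mu\ne\mu^{\mathrm{lex}}$ be a strict partition of $s$ with exactly $t$ parts. Then $R(\mu)<\max\{\Lambda(s),2^{s-1}\}$.
\end{proposition}

\begin{proof}
If $t\le2$, the only such partition is $\mu=(4,1)$. For it, $R(\mu)=N+5$, while $\max\{\Lambda(5),2^4\}=\max\{2N,16\}\ge N+8$. So let $t\ge3$, and put $m=N-t$. As $N\ge s$, we have
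\begin{equation}\label{m}
m\ge\binom t2+\rho\ge t+\rho .
\end{equation}
Write $\mu_a=t+1-a+\nu_a$ for $1\le a\le t$. Then $\nu$ is an ordinary partition of $\rho$. It has $r<\rho$ nonzero parts, since $\mu\ne\mu^{\mathrm{lex}}$.

The sets with fewer than $t$ elements contribute $B_t$ to $R(\mu)$. Any other $\lambda\not\ge\mu$ has first failure $a\le r$. Fix such an $a$ and put $k=\nu_a-1$. The first $a-1$ parts of $\lambda$ lie in $\{t+3-a,\dots,N\}$, which leaves at most $g(a-1)$ choices for them. The remaining parts, at least $t+1-a$ in number, lie in $[\mu_a-1]=[t+1-a+k]$. They omit at most $k$ elements of this set, which leaves at most
$$
\sum_{j=0}^k\binom{t+k}{j}\le\binom{t+2k}{k}
$$
choices, by Vandermonde's identity. Let $q_a=\nu_1+\dots+\nu_a-1\le\rho-1$. We claim that
\begin{equation}\label{termwise}
g(a-1)\binom{t+2k}k\le g(q_a).
\end{equation}

$\bullet$ If $k=0$, this holds because $g$ is nondecreasing and $q_a\ge a-1$.

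$\bullet$ If $a=1$, then $q_1=k\le\rho-1$. So $m-1+k\ge t+2k$ by~\eqref{m}, as required.

$\bullet$ If $a\ge2$ and $k\ge1$, then $q_a\ge a(k+1)-1\ge a-1+2k$. In particular $2k<\rho\le t$. For $1\le q\le\rho-1\le t-1$, inequality~\eqref{m} gives
$$
\frac{g(q)}{g(q-1)}=1+\frac{m-1}q\ge2+\frac t2 .
$$
Therefore $g(q_a)/g(a-1)\ge(2+t/2)^{2k}\ge(2t)^k\ge\binom{t+2k}k$.

\smallskip
This proves~\eqref{termwise}. Now $q_1,\dots,q_r$ are distinct elements of $\{0,\dots,\rho-1\}$, and $r<\rho$. By~\eqref{lex sum}, we get $R(\mu)\le B_t+\sum_{a=1}^r g(q_a)<\Lambda(s)$.
\end{proof}

\subsection{A numerical lemma}

For real $x$, the symbol $\binom xk$ has its usual polynomial meaning. It is nondecreasing in $x$ for $x\ge k$.

\begin{lemma}\label{lem numerical}
For every $t\ge3$ there is a real number $z\ge t$ with $\binom z{t-1}\le2^{T_t-1}$ such that the quantities
$$
\gamma_a=\prod_{k=a}^{t-1}\frac k{z-k+1},\qquad \sigma=\sum_{a=2}^{t-1}2^{(T_t-T_a)/a}\,\gamma_a
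$$
satisfy $\sigma+2^{-(T_t-1)/2}<1$.
\end{lemma}

\begin{proof}
For $t\le8$, the following choices work. The last two columns are rounded up.
$$
\begin{array}{c|c|r|c|c|c}
t&z&\binom z{t-1}&2^{T_t-1}&\sigma&2^{-(T_t-1)/2}\\[2pt] \hline
3&8.5&31.875&2^5&0.76&0.18\\
4&15.5&505.6875&2^9&0.91&0.05\\
5&26&14950&2^{14}&0.70&0.01\\
6&43&962598&2^{20}&0.44&0.01\\
7&70&131115985&2^{27}&0.27&0.01\\
8&100&16007560800&2^{35}&0.20&0.01
\end{array}
$$
For $t\ge9$, put $y=2^{(t+2)/2}$ and $z=ty/e$, where $e=2.718\ldots$ Since $(t-1)!\ge(t/e)^{t-1}$, we have $\binom z{t-1}\le y^{t-1}=2^{T_t-1}$. Since $y/e\ge t-2$, every factor of $\gamma_a$ is at most $(t-1)/(z-t+2)\le e/y$. Also, for $a\ge2$,
$$
\frac{T_t-T_a}a=(t-a)\frac{t+a+1}{2a}\le(t-a)\frac{t+3}4 .
$$
Hence the term of index $a$ in $\sigma$ is at most $\theta^{t-a}$, where $\theta=e\,2^{-(t+1)/4}<0.481$. Thus $\sigma<\theta/(1-\theta)<0.93$, while $2^{-(T_t-1)/2}\le2^{-22}$.
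\end{proof}

\subsection{Partitions with fewer parts}

\begin{proposition}\label{prop short}
Let $\mu$ be a strict partition of $s$ with $\ell$ parts, where $2\le\ell\le t-1$. Then
$$
R(\mu)<M,\qquad\text{where } M=\max\Big\{\binom N{t-1},\,2^{s-1}\Big\}.
$$
\end{proposition}

\begin{proof}
Let $x\ge N$ be the real number with $\binom x{t-1}=M$. For $1\le a\le t-1$, set
$$
c_a=\frac1M\binom x{a-1}=\prod_{k=a}^{t-1}\frac k{x-k+1}.
$$
A set $\lambda$ with first failure $a$ consists of its first $a-1$ parts and of a subset of $[\mu_a-1]$. So there are at most $\binom N{a-1}2^{\mu_a-1}$ such sets, and
\begin{equation}\label{F}
\frac{R(\mu)}M\le F(\mu),\qquad\text{where } F(v)=\sum_{a=1}^{\ell}2^{v_a-1}c_a\quad(v\in\mathbb R^\ell).
\end{equation}
We show that $F<1$ on the whole simplex
$$
\Delta=\Big\{v\in\mathbb R^\ell\ \Big|\ v_a\ge v_{a+1}+1\ \ (a<\ell),\quad v_\ell\ge1,\quad \sum_av_a=s\Big\},
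$$
which contains $\mu$. Take $z,\gamma_a,\sigma$ from Lemma~\ref{lem numerical}, and recall that $\rho=s-T_t$.

\medskip\noindent
\textbf{Claim 1.} For $2\le a\le t-1$, we have $c_a\le2^{-\rho/a}\gamma_a$.

\smallskip
Indeed, $\binom x{t-1}\ge2^{s-1}\ge2^\rho\binom z{t-1}$. So $x\ge z$, and the $t-1$ ratios
$$
\frac{x-k+1}{z-k+1},\qquad 1\le k\le t-1,
$$
are nondecreasing in $k$ and have product at least $2^\rho$. The product of the last $t-a$ of them is $\gamma_a/c_a$. It is therefore at least $2^{\rho(t-a)/(t-1)}$, and the claim follows from $a(t-a)\ge t-1$.

\medskip\noindent
\textbf{Claim 2.} For all $v\in\Delta$, we have $F(v)\le2^{v_1-s}+\sigma$.

\smallskip
The first term of $F(v)$ is $2^{v_1-1}/M\le2^{v_1-s}$. For $a\ge2$, we have $s\ge v_1+\dots+v_a\ge a(v_a-1)+T_a$. Together with Claim~1, this gives
$$
2^{v_a-1}c_a\le2^{(s-T_a)/a}\,2^{-\rho/a}\gamma_a=2^{(T_t-T_a)/a}\gamma_a .
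$$
Summing over $a$ proves the claim.

\medskip\noindent
\textbf{Claim 3.} We have $F(v)<1$ at every vertex $v$ of $\Delta$.

\smallskip
A vertex is obtained from $(\ell,\ell-1,\dots,1)$ by adding $(s-T_\ell)/b$ to each of the first $b$ coordinates, for some $1\le b\le\ell$.

If $b\ge2$, then $v_1=v_2+1$, and hence $v_1\le(s+1)/2$. By Claim~2 and Lemma~\ref{lem numerical},
$$
F(v)\le2^{-(s-1)/2}+\sigma\le2^{-(T_t-1)/2}+\sigma<1 .
$$

If $b=1$, the first term of $F(v)$ is at most $2^{v_1-s}\le1/2$, because $\ell\ge2$. For $2\le a\le\ell$, we have
$$
v_a-1=\ell-a\le t-a-1\le\frac{T_t-T_a}a-1
$$
and $c_a\le\gamma_a$. So the other terms add up to at most $\sigma/2<1/2$. This proves the claim.

\medskip
The function $F$ is convex, so its maximum on $\Delta$ is attained at a vertex. Claim~3 and~\eqref{F} now give $R(\mu)<M$.
\end{proof}

\subsection{Proof of the conjecture}

\begin{theorem}\label{thm main}
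For every $u\ge1$, we have
$$
f(u,h)=\min\big\{|\Lex(u)^h|,\ |\Rev(u)^h|\big\}
$$
for all sufficiently large $h$. At least one of $\Lex(u)$ and $\Rev(u)$ is minimal, and no other strongly stable set is. More precisely, if $s\ge1$, every other strongly stable set $W$ of $u$ quadratic monomials in $x_1,\dots,x_n$ satisfies
\begin{equation}\label{strict}
\mult(W)>2^N-\max\{\Lambda(s),2^{s-1}\},
\end{equation}
and the right-hand side is the smaller of the multiplicities of the two segments.
\end{theorem}

\begin{proof}
By Section~\ref{sec background}, a minimal strongly stable set exists, and each one is of the form $W_\mu$ for a strict partition $\mu$ of $s$. If $s=0$ there is only one such set, so let $s\ge1$.

Suppose that $\mu$ differs from $(s)$ and from $\mu^{\mathrm{lex}}$. Then it has $\ell$ parts with $2\le\ell\le t$. We apply Proposition~\ref{prop long} if $\ell=t$, and Proposition~\ref{prop short} if $\ell<t$, noting that $\binom N{t-1}\le\Lambda(s)$. In both cases,
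$$
R(\mu)<\max\{\Lambda(s),2^{s-1}\}.
$$
Proposition~\ref{prop count} and Lemma~\ref{lem values} turn this into~\eqref{strict} and identify its right-hand side. Hence $W_\mu$ is not minimal, and the remaining assertions follow, as does~\eqref{asymptotic}.
\end{proof}

\section{Comparing the Two Segments}\label{sec which}

If $\Lambda(s)\ne2^{s-1}$, the multiplicity tells us which segment is minimal. The next result also covers ties. Only here do we use the computations of~\cite[Section 3]{N}. They show that for $n\le80$ and $s\ge3$, the two multiplicities agree only when $u\in\{7,24,40\}$. For $u=7$ and $u=24$ the Hilbert polynomials agree too, and for $u=40$ that of $\Lex(u)$ is eventually smaller.

\begin{theorem}\label{thm which}
Let $s\ge1$. Then $\Lex(u)$ is minimal if and only if $\Lambda(s)\ge2^{s-1}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm main}, we may assume that $\Lambda(s)=2^{s-1}$. The two segments coincide if $s\le2$. In view of the facts just quoted, we may thus assume $t\ge2$ and $N\ge80$.

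We first note that $s\ge4t-2$. Otherwise $T_t\le s\le4t-3$, which forces $t\le6$, and then
$$
\Lambda(s)>\binom N{t-1}\ge\Big(\frac N{t-1}\Big)^{t-1}\ge16^{t-1}\ge2^{s-1}.
$$

By~\eqref{formula}, $|W_\mu^h|$ is a quantity independent of $\mu$ minus the sum, over all $\lambda\not\ge\mu$, of
$$
\binom{N+h-p(\lambda)}N=\frac{h^N}{N!}+\Big(\frac{N+1}2-p(\lambda)\Big)\frac{h^{N-1}}{(N-1)!}+O(h^{N-2}).
$$
The sums for the two segments have equally many terms. So it suffices to show that the mean of $p(\lambda)$ is smaller for $\mu^{\mathrm{lex}}$ than for $(s)$.

For $(s)$, the mean is taken over all subsets of $[s-1]$. In the definition of $p$, the values $w=0$ and $w=s-1$ each contribute $1/2$, and each intermediate value contributes $1/4$. The mean is therefore $(s+2)/4\ge t$. For $\mu^{\mathrm{lex}}$, the proof of Lemma~\ref{lem values} shows that $\lambda\cup\{0\}$ is always a union of at most $t$ intervals, so that $p(\lambda)\le t$. As $p(\emptyset)=1$, the mean is less than $t$.
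\end{proof}

Now fix $n$. Say that $s\ge1$ is of \emph{type L} if $\Lambda(s)\ge2^{s-1}$, and of \emph{type R} otherwise.

\begin{theorem}\label{thm shifts}
As $s$ runs through $1,\dots,N$, its type changes at most three times. Moreover, with $t$ as in~\eqref{s}, the type is L if $n\ge\frac52\,t\,2^{t/2}$, and it is R if $N<\frac2e(t-1)2^{t/2}$. In particular, as $n\to\infty$, all changes occur at $s=(2+o(1))(\log_2n)^2$.
\end{theorem}

\begin{proof}
Call $\{T_t,\dots,T_t+t\}$ the $t$th \emph{block}. If $T_t\le N$, we use~\eqref{Lambda} to define $\Lambda$ and the type on the whole block. There $B_t\le\Lambda\le B_t+\binom{N-1}{t-1}\le2B_t$. Hence, within a block, type R is only followed by type R. The first block $\{1,2\}$ is of type L.

Suppose that the $t$th block contains an element of type R. Then $t\ge2$, and the last element $s^*=T_t+t$ is of type R. By Pascal's rule,
$$
2^{s^*-1}>\Lambda(s^*)=2\sum_{j=0}^{t-1}\binom{N-1}j\ge2\binom N{t-1}.
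$$
Since $s^*-2=(t-1)(t+4)/2$ and $(t-1)!\le(t/2)^{t-1}$, we obtain $N-t+2<2t\,2^{t/2}$. Consequently
\begin{equation}\label{n small}
n<\tfrac52\,t\,2^{t/2},
\end{equation}
which proves the criterion for type L.

Next, for $1\le k\le N$ we have $\binom Nk\le\frac{N-k+1}kB_k$, that is, $B_{k+1}\le\frac nkB_k$. If $T_{t+2}\le N$, it follows from~\eqref{n small} that
$$
B_{t+2}\le\frac{n^2}{t(t+1)}B_t<2^{t+3}\,2^{s^*-1}=2^{T_{t+2}-1}.
$$
As $n/k<2^{k+1}$ for $k\ge t$, induction gives $B_k<2^{T_k-1}$ for all $k\ge t+2$ with $T_k\le N$. These blocks begin with type R, so they are entirely of type R. Choose $t$ as small as possible. The sequence of types then has the form
$$
\mathrm{L\cdots L\ \ R\cdots R\ \ L\cdots L\ \ R\cdots R},
$$
where some runs may be empty and the second run of L's lies in block $t+1$. So there are at most three changes.

Finally, if $s$ is of type L and $t\ge2$, then $T_t$ is of type L. Hence
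$$
2^{(t-1)(t+2)/2}=2^{T_t-1}\le B_t\le\Big(\frac{eN}{t-1}\Big)^{t-1},
$$
so that $N\ge\frac2e(t-1)2^{t/2}$. This proves the criterion for type R. At a change of type, the two criteria show that $n$ is within a constant factor of $t\,2^{t/2}$. Thus $t\sim2\log_2n$ and $s\sim t^2/2\sim2(\log_2n)^2$.
\end{proof}

\begin{example}\label{ex contd}
We return to Example~\ref{ex intro}, where $N=120$. Since $\frac52\cdot6\cdot2^3=120<n$, the first six blocks are of type L. For the next two, we compute
$$
B_7=3851826155,\qquad B_8=63339395075 .
$$
Thus $\Lambda(32)>2^{31}$ and $\Lambda(33)=B_7+\binom{117}4<2^{32}$, while $\Lambda(36)=B_8>2^{35}$ and $\Lambda(37)=B_8+1<2^{36}$. The type changes at $s=33$, $36$ and $37$, and by Theorem~\ref{thm shifts} nowhere else. In particular, three changes do occur.
\end{example}

\section{Concluding Remarks}\label{sec conclusion}

Theorems~\ref{thm main} and~\ref{thm which} answer the question of Boij and Conca for quadrics and large $h$. The alternative between two extremal shapes is reminiscent of the theorem of Ahlswede and Katona~\cite{AK}, in which quasi-stars and quasi-complete graphs compete for the largest number of adjacent pairs of edges. It is special to degree two: among the strongly stable sets of $13$ cubic monomials in four variables, neither segment is optimal~\cite[Section 4]{N}.

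Our argument compares leading coefficients, and it does not determine $f(u,h)$ for small $h$. The optimal set does depend on $h$. For $u=71$, the table in~\cite[Section 2]{N} shows that $\Rev(u)$ does better than $\Lex(u)$ for $2\le h\le6$, but worse for $h=7$. In that table, however, no third set is ever competitive.

\medskip\noindent
\textbf{Problem.} Decide whether $f(u,h)=\min\{|\Lex(u)^h|,|\Rev(u)^h|\}$ holds for all $u\ge1$ and all $h\ge1$.

\begin{thebibliography}{9}

\bibitem{AK} R. Ahlswede and G. O. H. Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

\bibitem{BC} M. Boij and A. Conca, On Fr\"oberg--Macaulay conjectures for algebras, \emph{Rend. Istit. Mat. Univ. Trieste} 50 (2018); arXiv:1812.01100.

\bibitem{C} A. Conca, Symmetric ladders, \emph{Nagoya Math. J.} 136 (1994), 35--56.

\bibitem{CNPY} A. Corso, U. Nagel, S. Petrovi\'c and C. Yuen, Blow-up algebras, determinantal ideals, and Dedekind--Mertens-like formulas, \emph{Forum Math.} 29 (2017), 799--830.

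\bibitem{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{M} F. S. Macaulay, Some properties of enumeration in the theory of modular systems, \emph{Proc. London Math. Soc.} 26 (1927), 531--555.

\bibitem{N} L. Nicklasson, Subalgebras generated in degree two with minimal Hilbert function, \emph{Math. Scand.} 127 (2021); arXiv:1911.11038.

\end{thebibliography}

\end{document}
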